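# Packing Proportional Fairness and its Dual in Õ(√(n/ε)) Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic, distributed, width-independent algorithm that solves the packing proportional fairness problem and its dual to additive error $\varepsilon$ in $\tilde O(\sqrt{n/\varepsilon})$ rounds, each of linear work. The best previous width-independent bound for either problem was $\tilde O(n/\varepsilon)$. The new rate is optimal up to logarithmic factors, both for distributed algorithms and for deterministic algorithms that access the matrix through matrix–vector products. We also obtain a square-root dependence on the inverse accuracy for $\alpha$-fair packing, for every fixed $\alpha>0$.

## 1. Introduction

Let $A\in\mathbb R_{\ge0}^{m\times n}$ have $N$ nonzero entries and no zero row or column. The packing proportional fairness problem and its dual are

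$$
\max\Big\{f(x)=\sum_j\log x_j:\ x>0,\ Ax\le\mathbf 1\Big\},\tag{P}
$$

$$
\min\Big\{g(\lambda)=-\sum_j\log\big(n(A^\top\lambda)_j\big):\ \lambda\in\Delta_m\Big\},\tag{D}
$$

where $\Delta_m$ is the probability simplex. They have the same optimal value $f^*$. Problem (D) is also the log-optimal portfolio problem and the maximum-likelihood problem for mixture weights.

A *round* consists of one product with $A$, one product with $A^\top$, and $O(N)$ further real operations, including $\exp$ and $\log$. In the *distributed model* of [1, 4], agent $j$ knows the global parameters and column $j$. In each round it announces a value $x_j$ and learns $(Ax)_i$ for the rows $i$ with $A_{ij}\neq0$.

### Previous results

In the table, $\varepsilon$ is the additive error and $\rho$ is the largest ratio of nonzero entries of $A$. The first three rows are as tabulated in [1].

| Work | Rounds for (P) | Rounds for (D) |
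|---|---|---|
| Beck, Nedić, Ozdaglar, Teboulle [2] | $O(\rho^2mn/\varepsilon)$ | $O(\rho\sqrt{mn/\varepsilon})$ |
| Marašević, Stein, Zussman [3] | $\tilde O(n^5/\varepsilon^5)$ | |
| Diakonikolas, Fazel, Orecchia [4] | $\tilde O(n^2/\varepsilon^2)$ | |
| Criado, Martínez-Rubio, Pokutta [1] | $\tilde O(n/\varepsilon)$ | $\tilde O(n^2/\varepsilon)$ |
| Multiplicative gradient method [5, 6], analyzed in [7, 8] | | $O(n\log m/\varepsilon)$ |
| **This paper** | $\tilde O(\sqrt{n/\varepsilon})$ | $\tilde O(\sqrt{n/\varepsilon})$ |

The recent framework of Chu and Li [9] also gives error $\tilde O(n/T)$ for (D) after $T$ rounds. For *linear* objectives, Diakonikolas and Kornowski [10] recently showed that $\tilde\Theta(1/\delta)$ products are necessary and sufficient for a deterministic algorithm to reach relative error $\delta$.

To my knowledge, no width-independent algorithm with linear work per round was known to beat $\tilde O(n/\varepsilon)$ rounds for (P) or (D). Interior-point and cutting-plane methods depend logarithmically on $1/\varepsilon$, but their iterations do not in general take linear work.

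### New results

**Theorem 1.** Let $w\in\Delta_n$ and $0<\delta\le1$. A deterministic algorithm computes $x>0$ and $\lambda>0$ with

$$
Ax\le\mathbf 1,\qquad \sum_i\lambda_i\le1,\qquad x_j(A^\top\lambda)_j\ge e^{-\delta}w_j\quad\text{for every }j,\tag{1}
$$

in $O\big(\delta^{-1/2}\log^4(2mn/\delta)\big)$ rounds. It accesses $A$ only through products. It runs in the distributed model, where agent $j$ also knows $w_j$.

Condition (1) is an approximate optimality condition for each agent separately. It implies the guarantees of both main theorems of [1].

**Corollary 2.** For $0<\varepsilon\le n$, one can compute a feasible $x$ and $\hat\lambda\in\Delta_m$ with $g(\hat\lambda)-f(x)\le\varepsilon$ in $\tilde O(\sqrt{n/\varepsilon})$ rounds. Moreover, the point $\hat x_j=1/(n(A^\top\hat\lambda)_j)$ satisfies $A\hat x\le(1+\varepsilon/n)\mathbf 1$.

*Proof.* Take $w=\mathbf 1/n$, $\delta=\log(1+\varepsilon/n)$ and $\hat\lambda=\lambda/\sum_i\lambda_i$. By (1), $\hat x\le e^\delta x$. Both claims follow, since $g(\hat\lambda)=f(\hat x)$. ∎

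In [1], the guarantee on $\hat x$ takes $\tilde O(n^2/\varepsilon)$ rounds. It is used there with $\varepsilon=1$ to run a stage of the Yamnitsky–Levin method in $\tilde O(Nn^2)$ operations. That cost now becomes $\tilde O(N\sqrt n)$.

**Theorem 3 (lower bounds).** The following hold for (P) and for (D) separately.

(a) Any distributed algorithm that achieves error $\varepsilon$ in $T$ rounds on every instance with $n$ agents, with probability at least $2/3$, satisfies $4T+11\ge\min\{n,\sqrt{n/(24\varepsilon)}\}$.

(b) Let $T\ge1$, and let $n\ge32T^2$ be a multiple of $8T$. Consider a deterministic algorithm that accesses $A$ only through fewer than $T$ queries $(p,q)\mapsto(Ap,A^\top q)$ and outputs a feasible point. It has error at least $n/(128000\,T^2)$ on some $n\times n$ instance.

For $\alpha\ne1$ and coefficients $c>0$, $\alpha$-fair packing is the maximization of

$$
U(x)=\frac1{1-\alpha}\log\sum_jc_jx_j^{1-\alpha}
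$$

over the same polytope.

**Corollary 4.** For $\alpha\in(0,\infty)\setminus\{1\}$, a feasible point with $U(x)\ge\max U-2\delta$ can be computed with $O(\max\{\alpha,1/\alpha\}\log(2n/\delta))$ calls to Theorem 1 and $O(1)$ global sums per call.

For fixed $\alpha$, this gives relative error $O(\delta)$ in $\tilde O(\delta^{-1/2})$ rounds. The bounds of [4], which need no global sums, are $\tilde O(\delta^{-2})$ for $\alpha<1$ and $\tilde O(\delta^{-1})$ for $\alpha>1$.

### Approach and credits

As in [1, 4], we use logarithmic coordinates and replace the constraints by a steep penalty. Near its minimizer, the penalized objective has condition number $\tilde O(1/\delta)$. This suggests an accelerated method with coupling parameter about $\sqrt\delta$. Such a method can violate constraints by about $\sqrt\delta$, where the penalty is exponentially large. The method of [1] uses a coupling parameter of about $\delta$ instead.

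We replace the gradient step by a proximal step in which **each row is smoothed in proportion to its current violation**. The subproblem is then a covering-type problem that a multiplicative iteration solves in polylogarithmically many rounds (Lemma 7). Changing the smoothing introduces an error, but a badly violated row also forces a long step. The progress from that step pays for the error (Lemma 8).

The outer loop follows accelerated proximal point methods [11, 12] and uses quadratic growth in place of strong convexity, as in [13]. The inner iteration is a variant of the image space reconstruction algorithm [14]. Its analysis adapts Eggermont's relative-entropy potential [15] and the diagonal majorization used in [16].

## 2. The penalized objective

Functions of vectors, and products and quotients of vectors, are taken entrywise.

Condition (1) is invariant under rescaling a column of $A$ and inversely rescaling $x_j$. We therefore assume that every column sums to $m$, so that $1\le\max_iA_{ij}\le m$.

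We replace $w$ by $(w+\frac{\delta}{4n}\mathbf 1)/(1+\delta/4)$. Each new weight is at least $e^{-\delta/4}$ times the old one, and at least $\omega:=\delta/(5n)$. It suffices to prove (1) for the new weights with $e^{-\delta/2}$ in place of $e^{-\delta}$.

Write $\|v\|^2=\sum_jw_jv_j^2$, and set

$$
L=\frac4\delta,\quad \Lambda=L+1,\quad a=\frac{\delta}{32m},\quad k=\log\frac\Lambda a>1,\quad \mu=\frac{\delta}{32k},\quad R=\log\frac{10mn}\delta .
$$

Let $\operatorname{clip}$ be the coordinatewise projection onto $B=[-R,0]^n$. Call $v\in\mathbb R^n$ *admissible* if $Ae^v\le\mathbf 1$. The admissible set is convex. Define

$$
\pi(t)=\max\{a,\ \Lambda e^{(t-1)/\mu}\},\qquad P(t)=\int_0^t\pi(s)\,ds,
$$

$$
F(v)=-\langle w,v\rangle+\sum_iP\big((Ae^v)_i\big).
$$

Since $P$ is convex, increasing and differentiable, $F$ is convex and differentiable. It is coercive because $P(t)\ge at$. Let $u$ be a minimizer of $F$, and put $x^\circ=e^u$ and $\lambda^\circ=\pi(Ax^\circ)$.

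We use the function $\varphi(s)=e^s-1-s$, which satisfies

$$
\varphi(s)\ge\frac{s^2}{2+|s|},\qquad e^{s+1}\le6\varphi(s)+4 .\tag{2}
$$

The first inequality is clear for $s\ge0$. For $s=-r<0$ it reads $(2+r)e^{-r}-2+r\ge0$, and the left side vanishes at $r=0$ and is nondecreasing. For the second inequality, $\varphi(s)-e^s/2$ has minimum $-\log2$, so $e^s\le2\varphi(s)+2\log2$.

**Lemma 5.** The point $u$ is admissible and lies in $B$. Also $x^\circ_j(A^\top\lambda^\circ)_j=w_j$ for all $j$, and $\sum_i\lambda_i^\circ\le1+\delta/8$. For every $v\in\mathbb R^n$,

$$
F(v)-F(u)\ \ge\ \sum_jw_j\varphi(v_j-u_j)\ \ge\ \frac{\|\operatorname{clip}(v)-u\|^2}{R+2}.\tag{3}
$$

*Proof.* The equations $x^\circ_j(A^\top\lambda^\circ)_j=w_j$ say that $\nabla F(u)=0$. Summing them gives $\sum_i\lambda^\circ_i(Ax^\circ)_i=1$. A row with $(Ax^\circ)_i>1$ would contribute more than $\Lambda>1$, so $u$ is admissible. In particular $x^\circ\le\mathbf 1$.

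If $\lambda_i^\circ>a$, then $(Ax^\circ)_i>1-k\mu=1-\delta/32$. Hence

$$
\sum_i\lambda_i^\circ\le ma+\frac1{1-\delta/32}\le1+\frac\delta8 .
$$

It follows that $(A^\top\lambda^\circ)_j\le2m$ and $x_j^\circ\ge\omega/(2m)=e^{-R}$. Thus $u\in B$.

By convexity of $P$,

$$
F(v)-F(u)\ge-\langle w,v-u\rangle+\langle A^\top\lambda^\circ,e^v-e^u\rangle=\sum_jw_j\varphi(v_j-u_j).
$$

The second inequality in (3) follows from (2), because $s^2/(2+s)$ increases for $s\ge0$ and $|\operatorname{clip}(v)_j-u_j|\le\min\{R,|v_j-u_j|\}$. ∎

## 3. A proximal step with row-dependent smoothing

Throughout this section, fix $v\in\mathbb R^n$ and $x=e^v$ with $Ax\le3\cdot\mathbf 1$. Define the violations and the smoothing parameters by

$$
b_i=(Ax)_i-1,\qquad \mu_i=\frac{\max\{\delta,b_i\}}{32k}\ \ge\mu .
$$

For $\lambda\in[a,\infty)^m$, define

$$
\begin{aligned}
X_j(\lambda)&=\frac{(L+1)w_j}{Lw_j/x_j+(A^\top\lambda)_j},\\
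H_i(\lambda)&=(1+1/L)(Ax)_i-(AX(\lambda))_i+\mu_i\big(1+\log(\lambda_i/a)\big),\\
c_i^0&=(1+1/L)(Ax)_i-1+\mu_i(1+k),\qquad c_i=\max\{c_i^0,\mu_i\}.
\end{aligned}
$$

Since $1/L=\delta/4\le1/4$, we have

$$
\frac{1+b_i}L\le\frac12\max\{\delta,b_i\}.\tag{4}
$$

Therefore $c_i^0=b_i+(1+b_i)/L+\mu_i(1+k)\le(49k+1)\mu_i$. Using also $b_i\le2$, we get

$$
\mu\le\mu_i\le c_i\le50k\mu_i\le4.\tag{5}
$$

Put $r_j(s)=(1+1/L)\,x_js/(Lw_j/x_j+s)$. This function is nonnegative and increasing on $s\ge0$, and $r_j(s)/s$ is decreasing. Moreover $r_j((A^\top\lambda)_j)=(1+1/L)x_j-X_j(\lambda)$. In particular $H_i(\lambda)\ge\mu_i$, with strict inequality when $\lambda_i>a$.

The function

$$
G(\lambda)=\sum_j\int_0^{(A^\top\lambda)_j}r_j(s)\,ds+\sum_i\big(\mu_i\lambda_i\log(\lambda_i/a)-c_i\lambda_i\big)
$$

is strictly convex and coercive on $[a,\infty)^m$, and $\nabla G=H-c$. Let $\lambda^+$ be its minimizer on that set. The *exact step* from $x$ is

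$$
x^+=X(\lambda^+),\qquad y^+=\log x^+,\qquad \gamma=\mathbf 1-x^+/x .
$$

The definition of $X$ gives

$$
x_j^+(A^\top\lambda^+)_j=w_j(1+L\gamma_j),\qquad -1/L<\gamma_j<1.\tag{6}
$$

**Lemma 6 (the step is feasible).** Let $t=Ax^+$. For every $i$,

$$
\lambda_i^+=\max\{a,\ \Lambda e^{(t_i-1)/\mu_i}\},\qquad t_i\le1,\qquad\lambda_i^+\le\Lambda .
$$

*Proof.* By optimality, $H_i(\lambda^+)\ge c_i\ge c_i^0$. If $\lambda_i^+>a$, then $c_i=H_i(\lambda^+)>\mu_i$, so $H_i(\lambda^+)=c_i^0$. Since

$$
H_i(\lambda^+)-c_i^0=1-t_i+\mu_i\log(\lambda_i^+/\Lambda),
$$

the formula for $\lambda_i^+$ follows.

Summing (6) gives $\sum_i\lambda_i^+t_i\le L+1=\Lambda$. A row with $t_i>1$ would contribute more than $\Lambda$. Hence $t_i\le1$, and then $\lambda_i^+\le\Lambda$. ∎

**Lemma 7 (the step is cheap).** Let $0<\zeta\le1$. Start from $\lambda=a\mathbf 1$ and apply the simultaneous update

$$
\lambda_i\leftarrow\max\{a,\ \lambda_ic_i/H_i(\lambda)\}\tag{7}
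$$

a total of $S=\big\lceil50k\log\frac{32m(k+2)\Lambda}{\mu a\zeta^2}\big\rceil$ times. Then $\tilde x=e^{-\zeta/2}X(\lambda)$ satisfies $e^{-\zeta}x^+\le\tilde x\le x^+$.

*Proof.* Let $\operatorname{kl}(p,q)=p\log(p/q)-p+q$, and define

$$
K(\lambda)=\sum_ic_i\operatorname{kl}(\lambda_i^+,\lambda_i),\qquad Q(\lambda)=K(\lambda)+2\big(G(\lambda)-G(\lambda^+)\big).
$$

Consider one update from $\lambda$ to $\lambda'$. Write $H_i=H_i(\lambda)$ and $\Delta=\lambda'-\lambda$.

*Change in $G$.* If $r(s)/s$ is nonincreasing on an interval of positive numbers, then for $s,s'$ in that interval, in either order,

$$
\int_s^{s'}r\le\frac{r(s)}2\Big(\frac{s'^2}s-s\Big).
$$

Apply this to each $r_j$, and to $1+\log(s/a)$ on $[a,\infty)$. By Cauchy–Schwarz,

$$
\frac{(A^\top\lambda')_j^2}{(A^\top\lambda)_j}\le\sum_iA_{ij}\frac{\lambda_i'^2}{\lambda_i}.
$$

Together these give

$$
G(\lambda')-G(\lambda)\le\sum_i\Big[\frac{H_i}2\Big(\frac{\lambda_i'^2}{\lambda_i}-\lambda_i\Big)-c_i\Delta_i\Big]
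=\sum_i\Big[(H_i-c_i)\Delta_i+\frac{H_i\Delta_i^2}{2\lambda_i}\Big].
$$

By (7), $\Delta_i=-\theta_i\lambda_i(H_i-c_i)/H_i$ for some $\theta_i\in[0,1]$. Thus $H_i\Delta_i^2/\lambda_i\le-(H_i-c_i)\Delta_i$, and

$$
2\big(G(\lambda')-G(\lambda)\big)\le\langle\nabla G(\lambda),\lambda'-\lambda\rangle.\tag{8}
$$

*Change in $K$.* Using $\log s\le s-1$,

$$
K(\lambda')-K(\lambda)\le\sum_i(\lambda_i^+-\lambda_i')\Big(\frac{c_i\lambda_i}{\lambda_i'}-c_i\Big)\le\langle\nabla G(\lambda),\lambda^+-\lambda'\rangle.\tag{9}
$$

The last inequality holds term by term. Either $c_i\lambda_i/\lambda_i'=H_i$, or else $\lambda_i'=a\le\lambda_i^+$ and $c_i\lambda_i/\lambda_i'<H_i$.

*Contraction.* The first sum in $G$ is convex, and the second has Bregman divergence $\sum_i\mu_i\operatorname{kl}(\lambda_i^+,\lambda_i)$. Adding (8) and (9), and then using (5), gives

$$
\begin{aligned}
Q(\lambda')-Q(\lambda)&\le\langle\nabla G(\lambda),\lambda^+-\lambda\rangle\\
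&\le G(\lambda^+)-G(\lambda)-\sum_i\mu_i\operatorname{kl}(\lambda_i^+,\lambda_i)\ \le\ -\frac{Q(\lambda)}{50k}.
\end{aligned}
$$

Initially $K(a\mathbf 1)\le4mk\Lambda$. By convexity,

$$
G(a\mathbf 1)-G(\lambda^+)\le\sum_i\big(c_i-H_i(a\mathbf 1)\big)(\lambda_i^+-a)\le4m\Lambda .
$$

So $Q(a\mathbf 1)\le4m(k+2)\Lambda$, and after $S$ updates $K\le Q\le\mu a\zeta^2/8$.

The function $\theta\mapsto\operatorname{kl}(\lambda_i^+,e^\theta)$ has its minimum $0$ at $\log\lambda_i^+$. Its second derivative is at least $a$ on $[\log a,\infty)$. Hence $K(\lambda)\ge\frac{\mu a}2\log^2(\lambda_i/\lambda_i^+)$ for each $i$. The final $\lambda$ is therefore within a factor $e^{\zeta/2}$ of $\lambda^+$ in every coordinate. The same then holds for $X(\lambda)$ and $x^+$. ∎

The step was defined with the parameters $\mu_i$, which depend on $x$. The next lemma shows that it nevertheless satisfies the usual proximal inequality for the fixed function $F$.

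**Lemma 8 (proximal inequality).** For every admissible $p$ with $p\ge v-\mathbf 1$,

$$
F(y^+)+\frac L2\|v-\gamma-p\|^2\ \le\ F(p)+\frac L2\|v-p\|^2 .
$$

*Proof.* Write $t=Ax^+$, $t'=Ae^p$, $d=v-y^+$ and $h=p-y^+$. Then $\gamma_j=1-e^{-d_j}$ and $h_j\ge d_j-1$.

*Step 1: the error caused by changing the smoothing.* Since $t_i\le1$ and $\mu_i\ge\mu$, Lemma 6 gives $\lambda_i^+\ge\pi(t_i)$. Let $I$ be the set of rows where this inequality is strict.

For $i\in I$ we must have $\mu_i>\mu$ and $\lambda_i^+>a$. The first condition gives $b_i>\delta$. The second gives $1-t_i<k\mu_i=b_i/32$. As $t_i'\le1$,

$$
(\lambda_i^+-\pi(t_i))(t_i'-t_i)\le\lambda_i^+b_i/32\qquad(i\in I).
$$

Put $\mathcal E=\frac1{32}\sum_{i\in I}\lambda_i^+b_i$. Convexity of $P$, followed by (6), gives

$$
\begin{aligned}
F(p)-F(y^+)&\ge-\langle w,h\rangle+\langle\lambda^+,t'-t\rangle-\mathcal E\\
&=\sum_jw_j\big[-h_j+(1+L\gamma_j)(e^{h_j}-1)\big]-\mathcal E\\
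&=\sum_jw_j\big[L\gamma_jh_j+(1+L\gamma_j)\varphi(h_j)\big]-\mathcal E .
\end{aligned}
$$

Since $p-v=h-d$,

$$
\frac L2\big(\|v-\gamma-p\|^2-\|v-p\|^2\big)=\sum_jw_jL\gamma_j\Big(h_j-d_j+\frac{\gamma_j}2\Big).
$$

It therefore suffices to prove

$$
\mathcal E\le\sum_jw_j\Big[L\gamma_j\Big(d_j-\frac{\gamma_j}2\Big)+(1+L\gamma_j)\varphi(h_j)\Big].\tag{10}
$$

Every summand on the right is nonnegative. Indeed, $1+L\gamma_j>0$. If $\gamma_j\ge0$, then $d_j\ge\gamma_j$. If $-1/L<\gamma_j<0$, then $d_j=-\log(1+|\gamma_j|)\le\gamma_j/2$.

*Step 2: charging the error to long moves.* Let $J=\{j:\gamma_j>1/L\}$. For $i\in I$, the bound $t_i\le1$ and (4) give

$$
b_i\le(Ax)_i-t_i=\sum_jA_{ij}x_j\gamma_j\le\frac{1+b_i}L+\sum_{j\in J}A_{ij}x_j\gamma_j\le\frac{b_i}2+\sum_{j\in J}A_{ij}x_j\gamma_j .
$$

Thus $b_i\le2\sum_{j\in J}A_{ij}x_j\gamma_j$. Multiply by $\lambda_i^+/32$, sum over $i\in I$, and use (6):

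$$
\mathcal E\le\frac1{16}\sum_{j\in J}x_j(A^\top\lambda^+)_j\,\gamma_j=\frac1{16}\sum_{j\in J}w_j(1+L\gamma_j)\,\gamma_je^{d_j}.
$$

By (2), $e^{d_j}\le e^{h_j+1}\le6\varphi(h_j)+4$. For $j\in J$ we have $0<\gamma_j<1$, $1+L\gamma_j\le2L\gamma_j$ and $d_j\ge\gamma_j$. Consequently

$$
\begin{aligned}
\frac1{16}(1+L\gamma_j)\gamma_je^{d_j}&\le(1+L\gamma_j)\varphi(h_j)+\frac{L\gamma_j^2}2\\
&\le(1+L\gamma_j)\varphi(h_j)+L\gamma_j\Big(d_j-\frac{\gamma_j}2\Big).
\end{aligned}
$$

This proves (10). ∎

## 4. The algorithm and the proof of Theorem 1

Set

$$
\tau=\frac1{(R+2)\sqrt L},\quad\eta=\frac{\delta\mu}8,\quad\sigma=\frac{\omega\eta^2}6,\quad\zeta=\frac{\tau\sigma}{6L},\quad T=\Big\lceil\frac2\tau\log\frac{R+2}\sigma\Big\rceil .
$$

**Algorithm.** Start with $y=z=-R\mathbf 1$. Repeat the following $T$ times.

1. Set $\xi=(1-\tau)z+\tau\operatorname{clip}(y)$, $\ v=(1-\tau)y+\tau\xi$ and $x=e^v$.
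2. Compute $\tilde x$ from $x$ by Lemma 7, and set $\tilde\gamma=\mathbf 1-\tilde x/x$.
3. Replace $y$ by $\log\tilde x$, and $z$ by $\operatorname{clip}(\xi-\tilde\gamma/\tau)$.

Output $x^{\rm out}=e^y$ and $\lambda^{\rm out}=e^{-\delta/4}\pi(Ax^{\rm out})$.

**Invariants.** We claim that $y$ is always admissible and that $z\in B$. Initially $Ae^y\le mne^{-R}\mathbf 1\le\frac1{10}\mathbf 1$.

Suppose the claim holds at the start of an iteration. Then $\xi\in B$, and $p=(1-\tau)y+\tau u$ is admissible. Also

$$
v-p=\tau(\xi-u)\le\tau R\mathbf 1\le\mathbf 1 .
$$

Hence $Ax\le e\,Ae^p\le3\cdot\mathbf 1$, so Section 3 applies, and Lemma 8 holds for this $p$. Since $\tilde x\le x^+$, the new $y$ is admissible by Lemma 6.

**Progress.** Define the potential

$$
E(y,z)=F(y)-F(u)+\frac{L\tau^2}2\|z-u\|^2 .
$$

First consider the exact step, with $z^+=\operatorname{clip}(\xi-\gamma/\tau)$. We have $v-\gamma-p=\tau(\xi-\gamma/\tau-u)$, and clipping does not increase the distance to $u\in B$. Lemma 8 and convexity of $F$ give

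$$
E(y^+,z^+)\le(1-\tau)\big(F(y)-F(u)\big)+\frac{L\tau^2}2\|\xi-u\|^2 .
$$

By convexity of the squared norm and (3),

$$
\|\xi-u\|^2\le(1-\tau)\|z-u\|^2+\tau(R+2)\big(F(y)-F(u)\big).
$$

Since $L\tau^2(R+2)\le1$, we obtain $E(y^+,z^+)\le(1-\tau/2)E(y,z)$.

Now let $(\tilde y,\tilde z)$ be the pair that the algorithm computes. We have $y^+-\zeta\mathbf 1\le\tilde y\le y^+$, and $P$ is increasing, so $F(\tilde y)\le F(y^+)+\zeta$. Also $|\tilde\gamma_j-\gamma_j|\le\zeta x_j^+/x_j\le2\zeta$, so $|\tilde z_j-z_j^+|\le2\zeta/\tau$. Because $\tilde z,z^+,u\in B$,

$$
\|\tilde z-u\|^2\le\|z^+-u\|^2+4R\zeta/\tau .
$$

Using $\tau R\le1$, we conclude that

$$
E(\tilde y,\tilde z)\le(1-\tau/2)E(y,z)+3L\zeta .
$$

Initially $F(y)\le R+ma\le R+1$ and $\frac{L\tau^2}2\|z-u\|^2\le1$, while $F(u)\ge0$. So initially $E\le R+2$. After $T$ iterations,

$$
E\le e^{-\tau T/2}(R+2)+6L\zeta/\tau\le2\sigma=\omega\eta^2/3 .
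$$

**The output.** By (3), $\varphi(y_j-u_j)\le\eta^2/3$ for every $j$. Then (2) gives $|y_j-u_j|\le\eta$.

The numbers $(Ax^{\rm out})_i$ and $(Ax^\circ)_i$ are at most $1$ and are within a factor $e^\eta$ of each other. So they differ by at most $\eta$. Since $\log\pi$ is $(1/\mu)$-Lipschitz, $\pi(Ax^{\rm out})$ is within a factor $e^{\delta/8}$ of $\lambda^\circ$ in every coordinate. Lemma 5 now gives

$$
\sum_i\lambda_i^{\rm out}\le e^{-\delta/8}(1+\delta/8)\le1,\qquad
x_j^{\rm out}(A^\top\lambda^{\rm out})_j\ge e^{-\eta-3\delta/8}w_j\ge e^{-\delta/2}w_j .
$$

Finally, $Ax^{\rm out}\le\mathbf 1$ because $y$ is admissible.

**Cost and locality.** Let $\ell=\log(2mn/\delta)$. Then $k$, $R$ and $\log(1/\zeta)$ are all $O(\ell)$. Hence $S=O(\ell^2)$ and $T=O(\delta^{-1/2}\ell^2)$. Each update (7) is one round, so the total is $O(\delta^{-1/2}\ell^4)$ rounds.

In the distributed model, agent $j$ keeps a copy of $\lambda_i,\mu_i,c_i$ for each of its rows. In each outer iteration it announces $x_j$, and then the successive values $X_j(\lambda)$. The row sums it receives determine $\mu_i$, $c_i$ and $H_i(\lambda)$, so all copies of $\lambda_i$ agree. One last round gives $\lambda^{\rm out}$. All other operations are coordinatewise, and the loop lengths depend only on $m,n,\delta$. This proves Theorem 1. ∎

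## 5. Lower bounds

Notation in this section and the next is independent of Sections 2–4, except for $\varphi$.

### Proof of Theorem 3(a)

This is an indistinguishability argument in the style of Linial [17]. For (D), each $\lambda_i$ is output by an agent of row $i$. We require only $\lambda\ge0$ and $\sum_i\lambda_i\le1$, as in Theorem 1.

Let $\ell=4T+11=2h+1$. We may assume $\ell\le n$.

*An odd path.* Consider the constraints $x_s+x_{s+1}\le1$ for $1\le s<\ell$. The optimum equals $(h+1)/\ell$ at odd positions and $h/\ell$ at even positions. To see this, note that all constraints are tight at this point, and take the multipliers

$$
\nu_{2r-1}=\frac{\ell(h+1-r)}{h(h+1)},\qquad\nu_{2r}=\frac{\ell r}{h(h+1)}\qquad(1\le r\le h).
$$

With $\nu_0=\nu_\ell=0$, they satisfy $\nu_{s-1}+\nu_s=1/x_s$ for every $s$.

*Two instances.* Form $\lfloor n/\ell\rfloor\ge n/(2\ell)$ groups of $\ell$ agents, labelled $0,\dots,\ell-1$ within each group. Each leftover agent gets a private constraint $x_j\le1$. Each group has the rows $x_j+x_{j+1}\le1$ for $1\le j\le\ell-2$, and one more row. That row is $x_0+x_1\le1$ in the first instance and $x_0+x_{\ell-1}\le1$ in the second.

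In both instances each group is a path. The position of each agent $j\ge1$ of a group has different parity in the two paths. Its two values of $\log x_j^*$ therefore differ by $\log(1+1/h)\ge2/\ell$.

Fix a random seed on which the algorithm succeeds on both instances. By induction, after $t$ rounds the agents with $t+2\le j\le\ell-t-2$ have the same state in both runs. Thus $x_j$ and $(A^\top\lambda)_j$ agree in the two runs whenever $T+3\le j\le\ell-T-3$. This covers $\ell-2T-5\ge\ell/2$ agents per group, and at least $n/4$ agents in total.

*The error.* Put $s_j=\log(x_j/x_j^*)$ for (P), and $s_j=\log(nx_j^*(A^\top\lambda)_j)$ for (D). In both cases the error is $-\sum_js_j$. Also $\sum_je^{s_j}\le n$: for (P) this is first-order optimality of $x^*$, and for (D) it follows from $Ax^*\le\mathbf 1$. So the error is at least $\sum_j\varphi(s_j)$.

Each of the agents above has $|s_j|\ge1/\ell$ in at least one run. By (2), it contributes at least $1/(3\ell^2)$ there. Adding the errors of the two runs gives $2\varepsilon\ge n/(12\ell^2)$, which is the claim. ∎

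### Proof of Theorem 3(b)

We use a resisting oracle [18]. The device of keeping the matrix nonnegative by hiding bounded vectors in disjoint blocks is taken from [10].

Let $K=8T$, $d=n/K\ge2(T+1)$ and $\beta=1/(20K)$. Split the coordinates into $K$ blocks of size $d$, with indicator vectors $\chi_1,\dots,\chi_K$. Put $\chi_0=\chi_K$ and $v_0=\beta\chi_0$.

For $1\le t\le K$ we choose vectors $u_t,v_t$ supported on block $t$. Each has entries in $[-1,1]$, sum zero, and squared Euclidean norm $d/2$. Define

$$
A=\frac1{2d}\sum_{t=1}^K\Big[\chi_t(\chi_t+\chi_{t-1})^\top+u_t(v_t-v_{t-1})^\top\Big].
$$

Then $A\ge0$, $A^\top\mathbf 1=\mathbf 1$ and $A^\top u_t=(v_t-v_{t-1})/4$.

*The oracle.* We may assume that the algorithm makes exactly $T-1$ queries $(p_s,q_s)$. Regard its output as a last query $(p_T,q_T)=(x,\lambda)$, with zero in the unused component. After query $t$ is made, choose $v_t\perp p_1,\dots,p_t$ and $u_t\perp q_1,\dots,q_t$. For $t>T$, choose them orthogonal in the same way to all $T$ queries.

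These choices are possible. The cube $[-1,1]^d$, cut by at most $T+1$ homogeneous equations, has a vertex with at least $d-T-1\ge d/2$ coordinates equal to $\pm1$. Scale that vertex down to the required norm.

The terms $u_t(v_t-v_{t-1})^\top$ with $t>s$ contribute nothing to $Ap_s$ or $A^\top q_s$. So each query can be answered when it is made, consistently with the final matrix.

For $s\le K$, put $x^{(s)}=\mathbf 1+2\beta\sum_{t=1}^sv_t$. The inequality $\log(1+r)\ge r-r^2$, valid for $|r|\le1/2$, gives $f(x^{(s)})\ge-2\beta^2sd$. Since $\langle v_t,x^{(K)}\rangle=\beta d$ for all $0\le t\le K$, we have $Ax^{(K)}=\mathbf 1$. Hence $f^*\ge-2\beta^2Kd=-\beta d/10$.

*Primal error.* The vector $\mathbf 1-\sum_tu_t$ is nonnegative and has sum $n$. Its image under $A^\top$ is $\mathbf 1+(v_0-v_K)/4$. The output $x$ is feasible and orthogonal to $v_K$, so $\langle\mathbf 1+v_0/4,x\rangle\le n$. By the AM–GM inequality,

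$$
f(x)\le-d\log(1+\beta/4)\le-\beta d/5 .
$$

The error is at least $\beta d/10=n/(200K^2)$.

*Dual error.* The output $\lambda$ is orthogonal to $u_t$ for $t\ge T$. So $A^\top\lambda$ is orthogonal to $v_t$ for $t>T$, and

$$
\langle A^\top\lambda,x^{(T)}\rangle=\langle\lambda,Ax^{(K)}\rangle=1 .
$$

By AM–GM, $g(\lambda)\ge f(x^{(T)})\ge-\beta^2Kd/4$.

On the other hand, $\lambda'=\frac1n\big(\mathbf 1-4\beta\sum_t(K+1-t)u_t\big)$ lies in $\Delta_n$, and

$$
nA^\top\lambda'=\mathbf 1+\beta\Big(Kv_0-\sum_{t=1}^Kv_t\Big).
$$

The same bound on the logarithm gives

$$
g(\lambda')\le-\beta^2Kd+\beta^2\big(K^2\beta^2d+Kd/2\big)=-\beta^2d\,(K/2-1/400).
$$

The error is therefore at least $\beta^2d\,(K/4-1/400)\ge\beta^2Kd/5=n/(2000K^2)$. Substituting $K=8T$ finishes the proof. ∎

## 6. Proof of Corollary 4

We run entropic mirror descent on the weights, in the manner of relatively smooth optimization [19]. Let $x^*$ maximize $U$, and put $U^*=U(x^*)$. We have $x^*>0$ because $\alpha>0$.

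Start from $w^0=\mathbf 1/n$. Let $(x^t,\lambda^t)$ be the output of Theorem 1 for the weights $w^t$. For every $w\in\Delta_n$, condition (1) and Jensen's inequality give

$$
\langle w,\log x^*-\log x^t\rangle\le\delta+\mathrm{KL}(w\|w^t)+\sum_jw_j\log\frac{x_j^*(A^\top\lambda^t)_j}{w_j}\le\delta+\mathrm{KL}(w\|w^t).\tag{11}
$$

Let $W(x)\in\Delta_n$ be the vector proportional to $(c_jx_j^{1-\alpha})_j$.

**Case $\alpha<1$.** Set $w^{t+1}=W(x^t)$. Put $K_t=\mathrm{KL}(W(x^*)\|w^t)$ and $\Gamma_t=U^*-U(x^t)$. By the definitions and (11),

$$
0\le K_{t+1}=(1-\alpha)\big(\langle W(x^*),\log x^*-\log x^t\rangle-\Gamma_t\big)\le(1-\alpha)(K_t+\delta-\Gamma_t).
$$

If $\Gamma_t>2\delta$, then $K_t>\delta$ and $K_{t+1}\le(1-\alpha)K_t$. Since $K_0\le\log n$, one of the first $O(\alpha^{-1}\log(2n/\delta))$ iterates has $\Gamma_t\le2\delta$. Return the best iterate.

**Case $\alpha>1$.** Put $\theta=\alpha/(\alpha-1)$ and

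$$
D(w,x)=\langle w,\log x\rangle+\frac1{\alpha-1}\sum_jw_j\log\frac{w_j}{c_j}=U(x)+\frac{\mathrm{KL}(w\|W(x))}{\alpha-1}.
$$

Thus $U(x)=\min_{w\in\Delta_n}D(w,x)$. Let $w^{t+1}\in\Delta_n$ be proportional to $(w^t)^{1-1/\alpha}W(x^t)^{1/\alpha}$. Expanding the logarithms shows that

$$
D(w,x^t)+\mathrm{KL}(w\|w^t)-\theta\,\mathrm{KL}(w\|w^{t+1})
$$

does not depend on $w\in\Delta_n$. At $w=w^{t+1}$, inequality (11) shows that it is at least $D(w^{t+1},x^*)-\delta\ge U^*-\delta$.

Multiply by $\theta^t$ and sum over $0\le t<M$. Put $Z=\sum_{t<M}\theta^t$ and $\log\bar x=Z^{-1}\sum_{t<M}\theta^t\log x^t$. The divergences telescope, and we get

$$
D(w,\bar x)\ge U^*-\delta-\frac{\log n}Z\qquad\text{for all }w\in\Delta_n .
$$

The point $\bar x$ is feasible by AM–GM. Since $\log\theta\ge1/\alpha$, some $M=O(\alpha\log(2n/\delta))$ gives $U(\bar x)\ge U^*-2\delta$. ∎
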